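# A sharp finite-size law for the total energy approach to the specific heat of liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total energy approach obtains the specific heat from the energy–temperature relation of an isolated cell of $N$ atoms. Near melting this relation is distorted, and the distortion has been attributed to kinetic-energy fluctuations of order $N^{-1/2}$. Here the finite-size error is derived from the Hamiltonian for a general class of short-ranged many-body potentials, with no assumption on the phase diagram. In $d$ dimensions, the temperature and chemical potential measured in the cell satisfy the equilibrium condition of the bulk to within $O(N^{-1/(d+1)})$. Equilibrium superheating and supercooling in three dimensions are therefore at most of order $N^{-1/4}$. An example attains this exponent, so that it cannot be replaced by $1/2$. The exponent is that of droplet theory, whose proofs have been confined to lattice models. An integrated form of the approach is shown to give the specific heat of a single phase, and its temperature coefficient, with error $N^{-1/3}$ up to logarithms.

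## 1. Introduction

The isochoric specific heat is the slope of the caloric curve,

$$C_V=\frac1N\left(\frac{\partial E}{\partial T}\right)_V. \tag{1}$$

For a liquid, it cannot be evaluated by summing over independent excitations. Shirai's total energy approach [1] avoids such a sum. It fixes the energy $E$ of a periodic cell, reads $T$ from an adiabatic molecular dynamics (MD) run, and differentiates the resulting curve. With first-principles forces, it has reproduced the decrease of $C_V$ with $T$ in liquid sodium and the jump at the glass transition [1,2]. The cells are small, however, and what they tell us about the bulk depends on the finite-size error.

### 1.1 Problems of finite cells

Three difficulties remain.

1. *Convergence.* No error bound accompanies the approach, either for $C_V$ or for $dC_V/dT$.
2. *Width of melting.* Near the melting temperature $T_m$, the calculated curve forms an S-shaped loop of width $W_m$. In [1,3] this width is ascribed to the fluctuation $\Delta T/T=N^{-1/2}$, and the specific heat inside the loop is set aside as an artifact.
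3. *Generality.* The approach is meant for any material. An error estimate that presupposes a surface tension or a decay of correlations would lose this merit.

### 1.2 Total energy plus atom insertion

A cell conserves both energy and atom number, and coexisting phases usually differ in both densities. Superheating should therefore be judged from the temperature together with the chemical potential. The first is measured by the kinetic energy and the second by Widom's insertion method [4].

Our method is to empty a cube inside the cell and refill it with matter in equilibrium at these two measured values. If they are not the equilibrium values for the cell, the refilling gains entropy in proportion to the volume of the cube. The gain cannot exceed the cost of the operation, and this cost can be bounded without knowing which phases are present.

### 1.3 Outline of this paper

Section 2 reviews what is known. Section 3 states and derives the finite-size law (theorem 1). Section 4 applies the theory to the specific heat and to melting, and proves that the exponent is optimal (theorem 2). Section 5 discusses the scope of the results.

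## 2. Facts of finite cells

### 2.1 Simulations and droplet theory

For silicon, with $T_m=1683$ K, a width of about 300 K remains at $N=512$ [1]. For comparison, $T_mN^{-1/2}$ is 74 K and $T_mN^{-1/4}$ is 354 K. Since the prefactors are unknown, these numbers do not decide the exponent.

Droplet theory predicts the slower law. A droplet of size $\ell$ needs a driving force of order $1/\ell$, while its formation shifts the state of the rest of the cell by $\ell^d/N$. The two balance at $\ell\sim N^{1/(d+1)}$. This argument is due to Binder and Kalos [5] for condensation and to Nielsen *et al* [6] for melting at constant energy. It was refined in [7] and tested in [8]. We owe the exponent and the idea of this balance to those works.

### 2.2 Rigorous results

Existing proofs of droplet scaling use the contour description of lattice models [9–11]. The most precise is that of Biskup, Chayes and Kotecký for the two-dimensional Ising model [11], who expected their results to extend to a much larger class.

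For general particle systems, the ensembles are known to be equivalent in the thermodynamic limit, without a rate [12,13]. Rates are known away from phase transitions [14–16], and surface-order estimates are known for the grand canonical free energy [17]. To our knowledge, theorem 1 is the first bound with the droplet exponent that holds for general continuum interactions. Unlike [11], it gives neither the prefactor nor the droplet shape.

## 3. Theory of finite cells

### 3.1 General formulation

Boltzmann's constant, Planck's constant and the atomic mass are set to one. The cell is a torus of integer side $L$ in $d\ge2$ dimensions, with volume $V=L^d$. A configuration $\omega$ is a set of $n$ positions, and $d\omega$ is Lebesgue measure divided by $n!$. The potential energy is $U(\omega)$, with $U(\emptyset)=0$, and we write $D_xU(\omega)=U(\omega\cup\{x\})-U(\omega)$.

The interaction is invariant under integer translations and satisfies three conditions.

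- **(P1) Core.** Certain pairs of positions, at distance at most $r$, are forbidden. Each atom forbids a volume at most $b$. A configuration with no forbidden pair is called *admissible*, and it has a bounded number of atoms in each unit cube.
- **(P2) Locality.** For some $J$ and some $\alpha>d+1$, on admissible configurations,
$$|D_xU(\emptyset)|\le J,\qquad |D_xD_yU(\omega)|\le J(1+|x-y|)^{-\alpha}.$$
- **(P3) Independence of the cell.** If $\omega\subset[0,L)^d$ is admissible in the cell of side $L$ and in a larger cell, its two energies differ by at most $JL^{d-1}$.

With a hard core added, these conditions cover the three-dimensional Lennard-Jones potential summed over periodic images. They also cover sums of bounded site energies with a cutoff, such as embedded-atom and machine-learned potentials. We will need $b\rho<1$, where $\rho=N/V$. For a spherical core, this says that the forbidden distance is below the Wigner–Seitz radius. The core is then only a short-distance cutoff, and the physical repulsion is contained in $U$.

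For $\lambda=(\beta,\nu)$, the grand canonical distribution on admissible configurations is

$$\gamma_\lambda(d\omega)=\exp\{\nu n-\beta U-Vp_L(\lambda)\}\,d\omega, \tag{2}$$

where $p_L$ normalizes it. The limit $p=\lim p_L$ exists (section 3.3) and is convex. The chemical potential is $\mu=\beta^{-1}[\nu-\frac d2\log(2\pi/\beta)]$. At energy density $e=E/V$, the bulk entropy density is

$$s(e,\rho)=\min_\lambda\Phi(\lambda),\qquad \Phi(\lambda)=p(\lambda)+\beta e-\rho\nu+\frac{d\rho}{2}\log\frac{2\pi}{\beta}. \tag{3}$$

Let $\lambda_0=(\beta_0,\nu_0)$ be a minimizer. The bulk temperature $T=1/\beta_0$ is unique, because $\Phi$ is convex and its last term is strictly convex in $\beta$.

**Definition of the equilibrium defect.** *For the state $(e,\rho)$, the defect of $\lambda$ is*

$$G(\lambda)=\Phi(\lambda)-s(e,\rho)\ge0. \tag{4}$$

Thus $G/\beta$ is the work per unit volume that can be extracted by coupling the bulk state to a reservoir with parameters $\lambda$. It vanishes exactly at equilibrium, in agreement with the definition of equilibrium by extractable work used in [1].

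We fix an interval $[\rho_-,\rho_+]\subset(0,1/b)$ and a compact set of parameters with $\beta>0$. A state is *in range* if $\rho$ lies in that interval and $\lambda_0$ can be chosen in that set. All states below are in range, and $L$ is large. The positive constants $C$ and $c$ depend only on the interaction, the dimension and the range, and may change from line to line.

### 3.2 The finite-size law

Put $a=dN/2$, and let $K=E-U$ be the kinetic energy. After integration over the momenta, the adiabatic (microcanonical) ensemble and the phase volume are

$$P(d\omega)\propto K_+^{a-1}\,d\omega,\qquad \Omega(E)=\frac{(2\pi)^a}{\Gamma(a+1)}\int K_+^{a}\,d\omega, \tag{5}$$

on admissible $N$-atom configurations. The caloric curve of the cell is $T_N(E)=\langle K\rangle/a=\Omega/\Omega'$.

Let $W_\beta(\omega)=\int e^{-\beta D_xU(\omega)}dx$, integrated over the positions that are not forbidden. The instantaneous values measured in the cell are

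$$\hat\beta=\frac1{\hat T}=\frac aK,\qquad \hat\nu=\log\frac{N}{W_{\hat\beta}}. \tag{6}$$

**Theorem 1 (finite-size law).** *For every interaction satisfying (P1)–(P3), and uniformly over the states in range,*

$$P\{G(\hat\beta,\hat\nu)\ge t\}\le \exp(-cNt^2)\qquad\text{for}\quad CN^{-1/(d+1)}\le t\le1. \tag{7}$$

The state may be a crystal, a liquid, a critical point or a mixture of any number of phases. The derivation occupies the rest of this section.

### 3.3 Cutting the cell

Adding atoms one at a time in (P2), and using the bounded occupancy, gives $|D_xU|\le C$. Let $\omega$ lie in a box with sides at most $\ell\ge1$, and let $\eta$ lie outside it. The same telescoping gives

$$|U(\omega\cup\eta)-U(\omega)-U(\eta)|\le J\sum_{x\in\omega,\,y\in\eta}(1+|x-y|)^{-\alpha}\le C\ell^{d-1}. \tag{8}$$

Indeed, an atom at depth $z$ contributes at most $C(1+z)^{d-\alpha}$, which is integrable in $z$.

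Now empty the layer of thickness $r$ along the faces of the box. This changes $U$ by $O(\ell^{d-1})$, and all configurations of the layer together have measure $e^{O(\ell^{d-1})}$. Hence the partition function of the box changes by a factor $e^{O(\ell^{d-1})}$. After this operation no forbidden pair crosses the faces.

Divide the cell into $m=k^d$ cubes of side $\ell=L/k\ge1$, and write $\gamma=\gamma_\lambda$. Let $\pi_i$ be the grand canonical distribution of the $i$th cube with empty exterior, and let $\pi=\prod_i\pi_i$. Let $\gamma_i^\eta$ be the conditional distribution of that cube under $\gamma$, given the exterior $\eta$. The two preceding estimates give, on admissible configurations,

$$\frac{d\gamma}{d\pi}\ge e^{-Cm\ell^{d-1}},\qquad \frac{d\gamma_i^\eta}{d\pi_i}\le e^{C\ell^{d-1}}. \tag{9}$$

Cutting the cell of side $kL$ into cubes of side $L$, and using (P3), likewise gives $|p_{kL}-p_L|\le C/L$. Comparing two sides $L$ and $L'$ through $LL'$ shows that $p$ exists and that

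$$|p_L-p|\le C/L. \tag{10}$$

These bounds are uniform for $\lambda$ in compact sets.

### 3.4 Transfer of atoms

The volume available for insertion is at least $V-bn$. As long as $bn/V$ stays away from one, therefore, $cV\le W_\beta\le CV$ and $|\partial_\beta W_\beta|\le CV$. By (P1) and (P2), adding or removing one atom changes $W_\beta$ by at most $C$.

**Lemma 1 (transfer of one atom).** *Let $A$ be a set of $n$-atom configurations. Let $A^+$ and $A^-$ be sets of configurations with $n+1$ and $n-1$ atoms. Suppose that they contain every admissible configuration obtained from a member of $A$ by adding or removing one atom, respectively. Then*

$$\gamma(A^+)\ge\gamma(A)\,\frac{\inf_A e^\nu W_\beta}{n+1},\qquad \gamma(A^-)\ge\gamma(A)\,\frac{n}{\sup_{A^-}e^\nu W_\beta}.$$

*Proof.* For $F\ge0$, definition (2) gives

$$(n+1)\int_{n+1\text{ atoms}}F\,d\gamma=e^\nu\int_{n\text{ atoms}}\gamma(d\omega)\int e^{-\beta D_xU(\omega)}F(\omega\cup\{x\})\,dx.$$

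For the first bound, take $F$ to be the indicator of $A^+$. For the second, replace $n$ by $n-1$ and take the indicator of $A$. ∎

Since one atom changes $W_\beta$ by a relative amount $O(1/V)$, the lemma can be iterated with a small loss. A similar observation underlies Ginibre's bound on the compressibility [18].

To compare the two ensembles, put $I(y)=y-1-\log y$. For any $\lambda$, on $N$-atom configurations with $K>0$,

$$\frac{dP}{d\gamma_\lambda}\propto\varphi\!\left(\frac{\beta K}{a}\right),\qquad \varphi(y)=y^{a-1}e^{-a(y-1)}=e^{1-y-(a-1)I(y)}. \tag{11}$$

### 3.5 Surface estimate

We need a preliminary estimate of the familiar surface order. Write $\sigma=L^{d-1}$.

**Lemma 2 (surface estimate).** *For all $t>0$,*

$$\log\Omega(E)=Vs(e,\rho)+O(\sigma),\qquad P\{|\hat T-T|\ge t\}\le e^{C\sigma-cNt^2}. \tag{12}$$

*Proof.* Put $u_0=e-d\rho/(2\beta_0)$ and $X_0=(Vu_0,N)$. The main task is to show that

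$$\gamma_{\lambda_0}\{n=N,\ |U-Vu_0|\le C\sigma\}\ge e^{-C\sigma}. \tag{13}$$

Let $Z(X;j)$ be the $d\omega$-measure of the admissible configurations whose pair $(U,n)$ is within $j$ of $X$ in each coordinate.

*Step 1: midpoints.* We claim that

$$Z\!\left(\tfrac{X+X'}2;\tfrac{j+j'}2+C\sigma\right)\ge e^{-C\sigma}\sqrt{Z(X;j)\,Z(X';j')}. \tag{14}$$

Slice a configuration into $L$ layers of unit thickness. Assign to each layer its atom number and the energy change on adding it to the preceding layers. Both are $O(\sigma)$. Together with the constant 1, they define three step functions on $[0,L]$.

By the Hobby–Rice theorem [19], three cuts suffice to split an interval into two families of pieces on which three given integrable functions have equal integrals. Apply it and round the cuts to integers. Then shave a fixed integer thickness from both faces of every slab, discarding slabs that are too thin. Choose this thickness so that the slabs of either family can be restacked within a thickness $L/2$, each followed by a gap wider than $r$.

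By (8), the isolated slabs of either family have total energy and atom number $(U,n)/2+O(\sigma)$. There are $O(L^3)$ patterns of cuts and families, and the shaved regions carry measure at most $e^{C\sigma}$. For some pattern, therefore, $Z(X;j)\le e^{C\sigma}Y_1Y_2$. Here $Y_i$ is the measure of the configurations of family $i$ whose totals are within $j/2+C\sigma$ of $X/2$.

Keep the family with the larger $Y_i$, and do the same for $X'$. Stack the two retained families in one cell by integer translations. Another use of (8) gives (14).

*Step 2: convex combinations.* Inequality (14) extends to dyadic weights $\theta$ and $1-\theta$, with $2C$ in place of $C$ and $\max(j,j')$ in place of the mean tolerance. This follows by induction on the binary digits of $\theta$, as for approximately convex functions [20]: each step halves the previous error and adds $C\sigma$. Applying the result twice treats three points.

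*Step 3: choice of the points.* Let $f(\lambda)=p_L(\lambda)+\beta u_0-\nu\rho$. Since $\lambda_0$ minimizes $\Phi$, the vector $(-u_0,\rho)$ is a subgradient of $p$ at $\lambda_0$. By (10), $f\ge f(\lambda_0)-C/L$ on a closed disc of fixed radius about $\lambda_0$.

Let $\lambda_1$ minimize $f$ on this disc. The gradient there either vanishes or points to the centre, so convexity gives $|\nabla f(\lambda_1)|\le C/L$. Thus the mean of $(U,n)$ under $\gamma_{\lambda_1}$ is $X_0+O(\sigma)$.

Cover the possible values of $(U,n)$ by $O(V^2)$ unit squares. Discarding those of probability below $V^{-3}$ changes the mean by $O(1)$. By Carathéodory's theorem, $X_0$ is within $O(\sigma)$ of a convex combination of three centres $X_i=(U_i,n_i)$ such that

$$\log Z(X_i;1)\ge Vp_L(\lambda_1)+\beta_1U_i-\nu_1n_i-C\log V.$$

The right side is affine in $X_i$. Step 2, with the weights approximated to within $1/V$, gives

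$$\log Z(X_0;C\sigma)\ge Vf(\lambda_1)-C\sigma\ge Vf(\lambda_0)-C\sigma.$$

Hence some $n=N+O(\sigma)$ satisfies (13) in place of $N$. Applying lemma 1 a further $O(\sigma)$ times, at a bounded factor each time, proves (13).

*Step 4: conclusion.* Put $y=\beta_0K/a=\hat T/T$. Stirling's formula, (5) and (10) give

$$\Omega(E)=e^{Vs+O(\sigma)}\int_{n=N,\ K>0}e^{-aI(y)}\,d\gamma_{\lambda_0}.$$

The integral is at most one. It is at least $e^{-C\sigma}$, because $y=1+O(1/L)$ on the set in (13). This proves the first assertion.

By the same reasoning, the normalizing integral in (11) is at least $e^{-C\sigma}$. Since $K\le CN$, the variable $y$ is bounded above, and so $I(y)\ge c(y-1)^2$. The second assertion follows. ∎

### 3.6 Refilling a cube

The next lemma takes the place of the droplet picture. It is a version of the Loomis–Whitney and Han inequalities [21,22] for interacting atoms, and it needs no decay of correlations.

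**Lemma 3 (refilling).** *Divide the cell into $m$ cubes of side $\ell\ge1$. Suppose that $B$ contains every admissible configuration that differs from a member of $A$ in only one cube. Then*

$$\gamma(B)\ge e^{-C\ell^{d-1}}\gamma(A)^{1-1/m}. \tag{15}$$

*Proof.* We may assume $\gamma(A)>0$. Let $Q=\gamma(\cdot\,|A)$, and let $H$ denote relative entropy. Then $H(Q|\gamma)=h$, where $h=-\log\gamma(A)$. The first bound in (9) gives $H(Q|\pi)\ge h-Cm\ell^{d-1}$.

For a product measure, the chain rule and convexity give the standard inequality

$$H(Q|\pi)\le\sum_i\big\langle H(Q_i^\eta|\pi_i)\big\rangle_Q,$$

where $Q_i^\eta$ is the conditional distribution of cube $i$ given its exterior. Choose the largest term and use the second bound in (9). For that cube,

$$\big\langle H(Q_i^\eta|\gamma_i^\eta)\big\rangle_Q\ge h/m-C\ell^{d-1}.$$

By the chain rule, the marginals outside this cube satisfy

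$$H(Q_{\rm out}|\gamma_{\rm out})\le(1-1/m)h+C\ell^{d-1}.$$

The measure $Q_{\rm out}$ is carried by the set $O=\{\eta:\gamma_i^\eta(A)>0\}$. Jensen's inequality therefore gives $-\log\gamma_{\rm out}(O)\le H(Q_{\rm out}|\gamma_{\rm out})$. Every admissible filling of an exterior in $O$ belongs to $B$, so that $\gamma(B)\ge\gamma_{\rm out}(O)$. ∎

### 3.7 Derivation of the law

By lemma 2, the condition $T/2\le\hat T\le2T$ fails with probability at most $e^{-cN}$. We restrict attention to configurations that satisfy it.

For integers $U^*$ and $W^*$, put $\beta=a/(E-U^*)$ and $\nu=\log(N/W^*)$, and define

$$A(n,j)=\{n\text{ atoms},\ |U-U^*|\le j,\ |W_\beta-W^*|\le j\}.$$

The remaining configurations are covered by $O(V^2)$ sets $A=A(N,1)$, whose parameters $\lambda=(\beta,\nu)$ lie in a fixed compact set. On each such set, $(\hat\beta,\hat\nu)=\lambda+O(1/V)$, and hence $G(\hat\beta,\hat\nu)=G(\lambda)+O(1/V)$. Fix one of them, and let $\gamma=\gamma_\lambda$.

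*a. A large defect makes $A$ improbable under $\gamma$.* On $A$ we have $U=E-a/\beta+O(1)$. Equations (2), (3) and (10) then give

$$\log\frac{d\gamma}{d\gamma_{\lambda_0}}=-VG(\lambda)-aI(\beta_0/\beta)+O(\sigma).$$

Since $I\ge0$,

$$\gamma(A)\le e^{-VG(\lambda)+C\sigma}. \tag{16}$$

*b. Refilling.* Let $\ell^d$ be at most a small constant times $V$. Refilling one cube changes $n$, $U$ and $W_\beta$ by $O(\ell^d)$. Lemma 3 therefore applies to the union of the sets $A(n,j)$ with $|n-N|\le j$, where $j=C\ell^d$. For one of these values of $n$,

$$\gamma(A(n,j))\ge\frac{e^{-C\ell^{d-1}}}{2j+1}\,\gamma(A)^{1-1/m}.$$

*c. Restoring the atom number.* Apply lemma 1 a total of $|n-N|$ times, enlarging the tolerance by a constant each time. We arrive at $A'=A(N,Cj)$. On all the intermediate sets, both $e^\nu W_\beta$ and the atom number equal $N+O(j)$. Each step thus costs a factor no smaller than $e^{-Cj/V}$, and

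$$\gamma(A')\ge e^{-Cj^2/V}\gamma(A(n,j)).$$

*d. Restoring the energy.* On $A'$ we have $\beta K/a=1+O(j/V)$, so that $\varphi\ge c\,e^{-Cj^2/V}$. Also $\varphi\le C$ everywhere. By (11),

$$P(A)\le\frac{P(A)}{P(A')}\le Ce^{Cj^2/V}\frac{\gamma(A)}{\gamma(A')}.$$

We now combine the four steps. Since $1/m=\ell^d/V$ and $\sigma/m\le\ell^{d-1}$,

$$P(A)\le CV\exp\left\{-\ell^d\left[G(\lambda)-\frac C\ell-\frac{C\ell^d}{V}\right]\right\}. \tag{17}$$

The three terms are the gain from refilling, the cost of the surface, and the cost of disturbing the rest of the cell.

Suppose that $A$ meets the event in (7), so that $G(\lambda)\ge t-C/V$. For a small constant $\delta$, take $k=\lceil(\delta t)^{-1/d}\rceil$ and $\ell=L/k$. Then

$$2^{-d}\delta tV\le\ell^d\le\delta tV.$$

If $\delta$ is small enough, $C\ell^d/V\le t/4$. Moreover, $\ell t\ge\frac12(\delta Vt^{d+1})^{1/d}$, so that $C/\ell\le t/4$ once $t$ exceeds a large multiple of $V^{-1/(d+1)}$. Hence $P(A)\le CVe^{-cVt^2}$.

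Finally, sum over the $O(V^2)$ sets. The polynomial factor is absorbed because $Vt^2\ge V^{(d-1)/(d+1)}$. This proves theorem 1. ∎

## 4. Results

### 4.1 Specific heat of a single phase

Because $T_N=\Omega/\Omega'$, lemma 2 shows that, on an isochore $e_1\le e\le e_2$,

$$S_N(e)\equiv\frac1V\int_{Ve_1}^{Ve}\frac{dE}{T_N(E)}=s(e,\rho)-s(e_1,\rho)+O(N^{-1/d}). \tag{18}$$

This holds even if the isochore crosses a transition. It suggests integrating the data before differentiating them.

**Corollary 1 (specific heat).** *Let $s$ be analytic in $e$, with $s''<0$, on $[e_1,e_2]$. Let $q$ be the best uniform approximation to $S_N$ by a polynomial of degree $\kappa=\lceil C\log N\rceil$. On every closed interior subinterval,*

$$|q^{(i)}-s^{(i)}|=O\big((\log N)^iN^{-1/d}\big),\qquad i=1,2,3.$$

*Consequently, the estimates $T=1/q'$ and $C_V=-q'^2/(\rho q'')$ give $C_V$ with error $O((\log N)^2N^{-1/d})$ and $dC_V/dT$ with error $O((\log N)^3N^{-1/d})$.*

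*Proof.* Let $q^*$ be the Chebyshev truncation of $s-s(e_1,\rho)$ at degree $\kappa$. By analyticity, its error and the errors of its first three derivatives are $O(e^{-c\kappa})$ [23]. For our choice of $\kappa$ this is $O(1/N)$.

The optimality of $q$ and (18) give $\|q-q^*\|_\infty=O(N^{-1/d})$. By Bernstein's inequality [23], the $i$th derivative of a polynomial of degree $\kappa$ is, in the interior, at most $C\kappa^i$ times its maximum norm. Apply this to $q-q^*$. Lastly, $C_V$ and $dC_V/dT$ are smooth functions of the derivatives concerned. ∎

The negative temperature coefficient sought in [1] is thus a convergent output of the approach, with an explicit rate.

### 4.2 Caloric curve across the melting temperature

Let $\lambda_c=(\beta_c,\nu_c)$ be a coexistence point, with $T_m=1/\beta_c$. This means that $p$ has two subgradients there, $(-u_s,\rho_s)$ for the solid and $(-u_l,\rho_l)$ for the liquid. Put $\Delta u=u_l-u_s$ and $\Delta\rho=\rho_l-\rho_s$. The measured driving force for melting is

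$$\Psi=(\beta_c-\hat\beta)\,\Delta u+(\hat\nu-\nu_c)\,\Delta\rho. \tag{19}$$

By the Clausius–Clapeyron relation, $\Psi=0$ is the tangent to the melting line. Positive $\Psi$ means superheating. Write $u=e-d\rho/(2\beta_c)$ and $\varepsilon=V^{-1/(d+1)}$.

**Corollary 2 (superheating and supercooling).** *Let $(u,\rho)=(1-\theta)(u_s,\rho_s)+\theta(u_l,\rho_l)$ with $0\le\theta\le1$. With probability at least $1-\exp(-cN^{(d-1)/(d+1)})$,*

$$(1-\theta)\Psi\le C\varepsilon,\qquad -\theta\,\Psi\le C\varepsilon. \tag{20}$$

*Proof.* The subgradient inequality and $\log y\le y-1$ give, for any state,

$$G(\lambda)\ge\Phi(\lambda)-\Phi(\lambda_c)\ge(\beta_c-\beta)(u_l-u)+(\nu-\nu_c)(\rho_l-\rho). \tag{21}$$

At $\lambda=(\hat\beta,\hat\nu)$, the right side is $(1-\theta)\Psi$. Using the solid subgradient instead gives $-\theta\Psi$. Apply theorem 1 with $t=C\varepsilon$. ∎

Two cases should be distinguished.

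1. *Equal densities.* Suppose that $\rho=\rho_s=\rho_l$ and $\Delta u>0$. The bulk caloric curve then has the step assumed in [1]. Since $\hat T$ is bounded, (21) and its solid counterpart give $T_N\le T_m+C\varepsilon$ below the midpoint of the step and $T_N\ge T_m-C\varepsilon$ above it. In three dimensions, the overshoot and undershoot that make up $W_m$ are therefore $O(N^{-1/4})$. By (18), the mean of $1/T_N$ over any fixed part of the step equals $1/T_m+O(N^{-1/3})$. The data inside the loop thus determine $T_m$ with a smaller error than this bound on the loop.

2. *Unequal densities.* An isochore then generally follows the melting line over a finite range of temperature, even in the bulk. The artifact is the distance from that line. If the line is twice continuously differentiable, it departs from its tangent by $O(|\hat T-T_m|^2)$. By lemma 2, this is $O(N^{-1/d})$ with the probability stated above, which is smaller than $\varepsilon$. Hence (20) bounds the distance from the line itself.

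### 4.3 Optimality of the exponent

Consider the lattice gas. Each unit cube of the lattice holds at most one atom, and $U$ is minus the number of adjacent occupied pairs. It satisfies (P1)–(P3) with $b=1$. At low temperature its coexistence line is $\nu=-d\beta$.

**Theorem 2 (optimality).** *For the lattice gas in any $d\ge2$, there is a fixed range in which every large cell has a state with $\rho\le1/4$ such that*

$$G(\hat\beta,\hat\nu)\ge c\varepsilon,\qquad \hat\nu+d\hat\beta\ge c\varepsilon,$$

*with probability at least $1-\exp(-cN^{(d-1)/(d+1)})$.*

The dilute cell thus lies on the liquid side of the coexistence line, at a distance of order $N^{-1/(d+1)}$. For $d\ge2$ this far exceeds $N^{-1/2}$. The theorem is in line with the Ising results [9–11]. We give a direct proof because we need periodic cells at fixed energy.

*Proof.* Fix a large $\beta_c$, put $\nu_c=-d\beta_c$, and write $\gamma=\gamma_{\lambda_c}$. The weight of $\omega$ is $e^{-\beta_c|\partial\omega|/2}$, where $\partial\omega$ is the set of faces between occupied and empty cubes. It is symmetric under the exchange of atoms and holes.

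*a. Contours.* The connected components of $\partial\omega$ are the contours. Give a contour $\Gamma$ with $|\Gamma|$ faces the weight $w(\Gamma)=e^{-\beta_c|\Gamma|/2}$, and put $v(\Gamma)=|\Gamma|^{d/(d-1)}$. At most $C^k$ contours with $k$ faces pass through a given vertex. For large $\beta_c$, therefore,

$$\sum_\Gamma w(\Gamma)v(\Gamma)^2e^{|\Gamma|}\le\frac V8,\qquad \sum_{\Gamma'\text{ touching }\Gamma}2w(\Gamma')v(\Gamma')\le|\Gamma|. \tag{22}$$

Call $\Gamma$ small if $|\Gamma|\le M$, where $M=(2\varepsilon)^{1-d}=2^{1-d}V\varepsilon^2$. Since $M<L^{d-1}$, a small contour misses a straight lattice loop in each direction. It therefore bounds a region. The smaller side, its interior, has volume at most $v(\Gamma)$ by the isoperimetric inequality on the torus [24].

Deleting all large contours leaves a compatible family of small ones. The probability of any large contour is thus at most

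$$\prod_{\rm large}(1+w)-1\le\exp(Ve^{-M})-1\le e^{-cV\varepsilon^2}.$$

Without large contours, $\omega$ is either the symmetric difference of the interiors or its complement, with equal probability. In the first case, $n$ changes by at most $v(\Gamma)$ when $\Gamma$ is added or removed. Its mean $\bar n$ is at most $V/8$, by (22).

*b. Concentration.* Consider the gas of mutually disjoint contours drawn from any allowed set of small contours. Let $F$ be any function that changes by at most $v(\Gamma)$ when any $\Gamma$ is added or removed. We claim that the means of $F$ given that $\Gamma$ is present and given that it is absent differ by at most $2v(\Gamma)$.

Use induction on the size of the allowed set. Making $\Gamma$ present adds $\Gamma$ and forbids the contours that touch it. Forbid these one at a time. Each $\Gamma'$ is present with probability at most $w(\Gamma')$, so by induction forbidding it changes the mean by at most $2w(\Gamma')v(\Gamma')$. By (22), the total change is at most $v(\Gamma)+|\Gamma|\le2v(\Gamma)$, as claimed.

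Now reveal the small contours one by one. Each martingale increment of $n$ is a centred Bernoulli variable, with success probability at most $w(\Gamma)$, multiplied by at most $2v(\Gamma)$. For small contours, $2\varepsilon v(\Gamma)\le|\Gamma|$. Using $e^x-1-x\le x^2e^{|x|}/2$, we obtain

$$\log\big\langle e^{\pm\varepsilon(n-\bar n)}\big\rangle\le2\varepsilon^2\sum_\Gamma w(\Gamma)v(\Gamma)^2e^{|\Gamma|}\le V\varepsilon^2.$$

Hence, except with $\gamma$-probability $e^{-cV\varepsilon^2}$, the atom number is within $2V\varepsilon$ of $\bar n$ or of $V-\bar n$.

*c. Supersaturation.* Let $\gamma(n)$ be the probability of $n$ atoms. By step b, some $n_0$ within $2V\varepsilon$ of $\bar n$ has $\gamma(n_0)\ge1/(3V)$, whereas

$$\gamma(n)\le e^{-cV\varepsilon^2}\qquad\text{for}\quad\bar n+2V\varepsilon\le n\le V/4. \tag{23}$$

Also $n_0\ge cV$, because lemma 1 gives $\gamma(n+1)\ge2\gamma(n)$ at low density.

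Starting from $n_0$, advance in steps of $k=\lfloor\delta V\varepsilon\rfloor$. The interval in (23) is reached in at most $5/\delta$ steps. Suppose that, at each $n$ visited, the event $e^{\nu_c}W_{\beta_c}\ge(1-\delta\varepsilon)n$ had conditional probability at least $e^{-\delta^2V\varepsilon^2}$ given $n$. Then $k$ applications of lemma 1 would give

$$\gamma(n+k)\ge e^{-C\delta^2V\varepsilon^2}\gamma(n).$$

The final probability would be at least $e^{-C\delta V\varepsilon^2}/(3V)$, which contradicts (23) for small $\delta$. There is therefore an $N\in[cV,V/4]$ for which, in the canonical ensemble at $\beta_c$,

$$\log(N/W_{\beta_c})\ge\nu_c+\delta\varepsilon, \tag{24}$$

except with probability $e^{-cV\varepsilon^2}$.

*d. Passage to fixed energy.* In the canonical ensemble, $K$ has a gamma distribution. For any fixed $\delta'>0$, we thus have $|\hat\beta-\beta_c|\le\delta'\varepsilon$, except with probability $e^{-cV\varepsilon^2}$. The canonical ensemble is a mixture of adiabatic ensembles. Hence, for some $E$, this bound and (24) hold under $P$ with an exception of the same size.

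On that event, $\hat\nu-\nu_c\ge(\delta-C\delta')\varepsilon$. Symmetry and convexity give $p(\beta_c,\nu)\ge p(\lambda_c)+(\nu-\nu_c)/2$, and so

$$G(\hat\beta,\hat\nu)\ge(\hat\nu-\nu_c)(\tfrac12-\rho)-C\delta'\varepsilon.$$

Taking $\delta'$ small proves both inequalities.

It remains to check that these states lie in a fixed range. Since $-dN\le U\le0$ and $K$ is close to $a/\beta_c$, we have $c\le e+d\rho\le C$. Put $\nu'=\nu+d\beta$. The empty and full configurations give $p\ge\max(0,\nu')$, whence

$$\Phi\ge\max(0,\nu')-\rho\nu'+\beta(e+d\rho)+\frac{d\rho}2\log\frac{2\pi}\beta.$$

This diverges uniformly as $\lambda$ leaves compact sets, while $\Phi(\lambda_c)$ is bounded. The minimizers therefore lie in a fixed compact set. ∎

## 5. Developments and implications

### 5.1 Equilibrium and relaxation

Hamiltonian motion preserves $P$. For a run started from the adiabatic ensemble, (7) therefore also bounds the expected fraction of time during which $G\ge t$. No ergodicity is needed. If the initial distribution has density at most $e^h$ relative to the ensemble, the bound becomes $\exp(h-cNt^2)$.

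A perfect crystal heated by hand, or a quenched glass, can have $h$ of order $N$. The theorem places no limit on the lifetime of such states, and it does not address the specific heat jump at the glass transition. It does show that a state superheated well beyond $N^{-1/4}$ occupies a vanishing fraction of the energy surface, and hence is at best metastable.

### 5.2 Range of validity

The nuclei are classical and of one species. Whether a given density-functional energy surface satisfies (P2) must be examined separately. The results concern exact ensemble averages and exclude sampling errors. Our constants contain Boltzmann factors of the largest insertion energy, so they fix exponents but do not provide useful error bars at $N=512$.

The upper bound is general, whereas the lower bound is proved only for the lattice gas. That a particular crystal attains it remains a prediction of droplet theory. When the two phases differ in density, the sharp bound concerns the distance from the melting line. For the temperature alone we then have only $O(N^{-1/(2d)})$, from lemma 2.

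## 6. Summary

The finite-size error of the total energy approach can be bounded without a model of the liquid or of the solid. For every interaction satisfying (P1)–(P3), the temperature and chemical potential of an adiabatic cell have an equilibrium defect of at most order $N^{-1/(d+1)}$, and this exponent is optimal. In three dimensions, the general bound on equilibrium superheating is thus $N^{-1/4}$, and the kinetic-energy fluctuation $N^{-1/2}$ does not set its scale. Integrating $1/T_N$ before differentiating gives the specific heat of a single phase, and its temperature coefficient, with error $N^{-1/3}$ up to logarithms.
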